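\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{GHZ-TYPE TESTS VIA CAVITY QED WITH DETECTORS OF ARBITRARILY LOW EFFICIENCY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how inefficient the detectors may be in a GHZ test with atoms entangled by a cavity. For the $N$-atom GHZ state we prove that the critical efficiency, optimized over all measurements, lies between $1/(2N)$ and $2/N$. We then overcome this limit. Adding two resonant atoms to a four-atom GHZ sequence gives a state which, at every nonzero efficiency, violates an explicit Bell inequality with finitely many settings. With eight atoms, the number of settings and the inverse of the tolerated noise are polynomial in the inverse efficiency. The critical efficiency also vanishes for almost every pure state of six or more two-level atoms.
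\end{abstract}

\section{INTRODUCTION}

Einstein, Podolsky and Rosen argued that the correlations of distant particles point to elements of reality which are missing from the wave function \cite{EPR}. Bell showed that this view can be tested \cite{Bell}. Greenberger, Horne and Zeilinger (GHZ) found a test built on events which, according to quantum mechanics, never happen \cite{GHZ,Mermin}. All such tests share a weakness. A hidden variable may decide whether a particle is detected, and with poor detectors a local theory can then imitate quantum mechanics \cite{Pearle}.

Guerra \cite{Guerra} proposed to prepare a three-atom GHZ state with Rydberg atoms, Ramsey zones and a microwave cavity, and to perform the GHZ test on it. That scheme does not treat missed detections, and its correlations exclude local realism only for an efficiency $\eta>3/4$ \cite{Larsson}. For $N$ particles the threshold of the Mermin inequality is $N/(2N-2)$ \cite{CRV}, and weakly entangled states reach $N/(2N-1)$ \cite{Eberhard,LS}. With more settings the GHZ state tolerates any $\eta>8/N$ \cite{BHMR}. P\'al, V\'ertesi and Brunner lowered this to $2/N$, subject to a conjecture on the best local strategy \cite{PVB}. For two parties the threshold can fall exponentially with the dimension \cite{Massar}. In all these tests the quantum system must grow without bound as $\eta\to0$.

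Less is known about local models for the GHZ state. Those of \cite{MP} work at an efficiency which tends to zero as settings are added. Branciard and Gisin \cite{BG} obtained a model with $\eta=1/2$ for three parties and equatorial measurements, from a simulation with bounded communication. They left open the extension to more parties and to other measurements. The general simulation of \cite{BDG} bounds the communication only on average.

The work closest to our new tests is that of de Gois, Santos and Vieira \cite{GSV}, strengthened in \cite{CSB}. They showed that no finite message can simulate a maximally entangled pair of four-level systems, because classical probabilities grow more slowly than quantum ones near a forbidden event. We borrow this idea. It is insensitive to an overall factor in the probabilities, so it also excludes local models of any efficiency for that pair. However, their argument uses a continuum of settings and exactly vanishing probabilities, and they ask for explicit tests with some tolerance to noise.

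We suppose that each detector independently returns its result with probability $\eta$ and returns nothing otherwise. No run is discarded. The \emph{critical efficiency} $\eta_c$ of a state is the infimum of the $\eta$ at which some finite list of measurements gives statistics with no local model. We prove the following.
\begin{enumerate}
\item For the $N$-atom GHZ state, $1/(2N)\le\eta_c\le2/N$. The lower bound covers all measurements, and the upper bound is the value conjectured in \cite{PVB} (Section 3).
\item A six-atom state, prepared deterministically with one cavity, violates an explicit finite Bell inequality at every $\eta>0$. This state encodes the pair studied in \cite{GSV}, and our inequalities give explicit tests for that pair too (Section 4).
\item With eight atoms, $O(\eta^{-16})$ settings suffice and errors of order $\eta^{24}$ are tolerated (Section 5).
\item We have $\eta_c=0$ for the six-qubit linear cluster state and for almost every pure state of $N\ge6$ qubits (Section 6).
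\end{enumerate}

As in \cite{Guerra}, we neglect atomic decay and cavity damping during the preparation. The measuring stations choose their settings freely and cannot communicate.

\section{PREPARATION OF THE STATES}

We use the two kinds of atom employed in \cite{Guerra}, but the cavity $C$ starts in the vacuum $|0_C\rangle$ and never holds more than one photon.

A resonant atom has a lower level $|0\rangle$ and an upper level $|1\rangle$. Let $\vartheta$ be the coupling constant times the interaction time. An atom entering in the lower level evolves according to
\begin{equation}
|0\rangle|0_C\rangle\to|0\rangle|0_C\rangle,\qquad
|0\rangle|1_C\rangle\to\cos\vartheta\,|0\rangle|1_C\rangle+\sin\vartheta\,|1\rangle|0_C\rangle .
\end{equation}
Only the first atom $A1$ enters in the upper level, which gives $\cos\vartheta\,|1\rangle|0_C\rangle+\sin\vartheta\,|0\rangle|1_C\rangle$. For each atom a factor $-i$ has been absorbed in one level.

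A dispersive atom has levels $|f\rangle$ and $|g\rangle$ and evolves under $e^{i\pi a^\dagger a}|f\rangle\langle f|+|g\rangle\langle g|$. Before and after $C$ it crosses a Ramsey zone which performs $|f\rangle\to(|f\rangle-|g\rangle)/\sqrt2$ and $|g\rangle\to(|f\rangle+|g\rangle)/\sqrt2$. The net effect is
\begin{equation}
|g\rangle|0_C\rangle\to|f\rangle|0_C\rangle,\qquad |g\rangle|1_C\rangle\to|g\rangle|1_C\rangle .
\end{equation}
We call this step $D_0$ if we label $f,g$ as $1,0$, and $D_1$ if we label them $0,1$. Thus $D_n$ leaves the atom in $|1\rangle$ exactly when $C$ holds $n$ photons.

Let us send $A1$ with $\vartheta=\pi/4$, then $N-2$ atoms $D_0$, and finally a resonant atom with $\vartheta=\pi/2$. Exchanging the labels of the last atom, we get
\begin{equation}
|\mathrm{GHZ}_N\rangle=\frac1{\sqrt2}(|0\cdots0\rangle+|1\cdots1\rangle). \label{GHZ}
\end{equation}
This is the method of \cite{Rausch}, and general sequential schemes are given in \cite{Schon}. It needs no detection of an auxiliary atom.

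Now we insert two resonant atoms in the middle of the four-atom sequence. Atom $A1$ has $\cos\vartheta=1/2$ and $A2$ undergoes $D_0$. Atoms $A3$ and $A4$ are resonant, with $\sin\vartheta=1/\sqrt3$ and $1/\sqrt2$. At this point the state is
\begin{equation}
\tfrac12(|1100\rangle+|0010\rangle+|0001\rangle)|0_C\rangle+\tfrac12|0000\rangle|1_C\rangle .
\end{equation}
Atom $A5$ undergoes $D_1$ and $A6$ is resonant with $\vartheta=\pi/2$. The cavity ends in the vacuum and the atoms in
\begin{equation}
|\Psi_6\rangle=\tfrac12(|110000\rangle+|001000\rangle+|000100\rangle+|000011\rangle).
\end{equation}
In the same way, the eight steps
\[
\cos\vartheta=\tfrac1{\sqrt5},\quad D_0,\quad \sin\vartheta=\tfrac12,\quad D_0,\quad
\sin\vartheta=\tfrac1{\sqrt3},\quad \sin\vartheta=\tfrac1{\sqrt2},\quad D_1,\quad \sin\vartheta=1
\]
produce the equal superposition $|\Psi_8\rangle$ of $|11010000\rangle$, $|00110000\rangle$, $|00001000\rangle$, $|00000100\rangle$ and $|00000011\rangle$.

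Each atom $Ak$ then reaches its own station, which has a Ramsey zone and a detector. A setting is a complex number $z_k$. The zone is adjusted so that finding a chosen level amounts to projecting on $(\langle0|+z_k\langle1|)/\sqrt{1+|z_k|^2}$. We say that the station \emph{clicks} if it registers that level. For a state proportional to $\sum_bc_b|b_1\cdots b_N\rangle$, all stations click with probability
\begin{equation}
p(z)=\frac{\eta^N|\Phi(z)|^2}{\sum_b|c_b|^2\,\prod_k(1+|z_k|^2)},\qquad
\Phi(z)=\sum_bc_b\,z_1^{b_1}\cdots z_N^{b_N}. \label{p}
\end{equation}
For our three states the polynomial $\Phi$ is $1+z_1\cdots z_N$,
\begin{equation}
\Phi_6=z_1z_2+z_3+z_4+z_5z_6,\qquad
\Phi_8=(z_1z_2+z_3)z_4+z_5+z_6+z_7z_8 .
\end{equation}
With finitely many settings, a local model is a mixture of deterministic assignments of results. For each assignment $p(z)=\prod_kF_k(z_k)$, where $F_k$ takes the values $0$ and $1$.

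\section{THE GHZ EXPERIMENT}

Let $N\ge3$. We first take the settings of \cite{PVB}. For a prime $m$ and $l_k\in\mathbb Z_m$, put $z_k=e^{2\pi il_k/m}$, with an extra minus sign in $z_1$. All stations click with probability $(\eta/2)^N[1-\cos(2\pi\sum_kl_k/m)]$. Any given $N-1$ stations click with probability $(\eta/2)^{N-1}$.

Suppose that a local model exists, and consider an assignment of positive weight. Let $S_k\subseteq\mathbb Z_m$ be the set of settings at which station $k$ clicks. Then $0\notin S_1+\cdots+S_N$. The Cauchy--Davenport theorem \cite{Davenport} states that $|S+S'|\ge\min(m,|S|+|S'|-1)$ for nonempty $S,S'\subseteq\mathbb Z_m$. If no $S_k$ is empty, it gives $\sum_k|S_k|\le m+N-2$. Since $\sum_k1/|S_k|\ge N^2/\sum_k|S_k|$, we have
\begin{equation}
\sum_k\prod_{l\ne k}|S_l|\ \ge\ \frac{N^2}{m+N-2}\prod_l|S_l| .
\end{equation}
This also holds if some $S_k$ is empty. Averaged over the model, the left side is $N(m\eta/2)^{N-1}$ and the product on the right is $(m\eta/2)^N$. Therefore
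\begin{equation}
\eta\le\frac2N+\frac2m-\frac4{mN},
\end{equation}
which is the formula conjectured in \cite{PVB}. Letting $m$ grow gives $\eta_c\le2/N$.

Now let us see that no measurements can do better by more than a factor of four. Put $\mu=1/(2N)$. In Appendix A we construct random subsets $W_1,\dots,W_N$ of the circle such that, for all angles $\theta_k$ and all sets $S$ of stations,
\begin{equation}
\Pr(\theta_k\in W_k\text{ for all }k\in S)=
\begin{cases}
\mu^{|S|},&|S|<N,\\
\mu^N[1+\cos(\theta_1+\cdots+\theta_N)],&|S|=N.
\end{cases} \label{W}
\end{equation}

Every generalized measurement of a qubit is a coarse graining of one with effects $|e\rangle\langle e|$ of rank one. We write $\langle e|=\alpha\langle0|+\beta\langle1|$, so that $\sum_e|\alpha|^2=\sum_e|\beta|^2=1$. Let us fix an outcome $(\alpha_k,\beta_k)$ at each station and define
\begin{equation}
q_S=\frac12\prod_{k\in S}|\alpha_k|^2+\frac12\prod_{k\in S}|\beta_k|^2 .
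\end{equation}
For ideal detectors and $|S|<N$, this is the probability that the stations in $S$ obtain their outcomes in the state (\ref{GHZ}). For $|S|=N$ the probability is
\begin{equation}
\frac12\Big|\prod_k\alpha_k+\prod_k\beta_k\Big|^2=q_S\Big(1+\frac{\cos\phi}{\cosh r}\Big), \label{Born}
\end{equation}
where $\phi=\sum_k\arg(\alpha_k/\beta_k)$ and $r=\sum_k\ln|\alpha_k/\beta_k|$. The interference term is absent if some $\alpha_k\beta_k$ vanishes.

Let $\xi$ be a real random variable with the even density $1/[2\cosh(\pi\xi/2)]$, whose characteristic function is $1/\cosh r$. Denoting averages by $\mathbb E$, we have
\begin{equation}
\mathbb E\cos(\phi+\xi r)=\frac{\cos\phi}{\cosh r}. \label{xi}
\end{equation}
Our hidden variable has three independent parts: $\xi$, a fair bit $c$, and the family $(W_1,\dots,W_N)$. Station $k$ attaches to each of its outcomes the angle
\begin{equation}
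\theta(e)=\arg(\alpha/\beta)+\xi\ln|\alpha/\beta| ,
\end{equation}
or an independent uniformly random angle if $\alpha\beta=0$. It never returns an outcome with $\theta(e)\notin W_k$. It returns an outcome with $\theta(e)\in W_k$ with probability $|\alpha|^2$ if $c=0$, and $|\beta|^2$ if $c=1$. These probabilities add up to at most one, and otherwise it returns nothing.

By (\ref{W}), (\ref{Born}) and (\ref{xi}), the stations of any set $S$ return given outcomes with $\mu^{|S|}$ times the ideal quantum probability. By inclusion and exclusion, these numbers also fix the probabilities of events involving missed detections. The model therefore reproduces all the statistics at $\eta=\mu$, and lower efficiencies follow by discarding results locally. We conclude that \emph{for every $N\ge3$,}
\begin{equation}
\frac1{2N}\le\eta_c(\mathrm{GHZ}_N)\le\frac2N . \label{main1}
\end{equation}

The lower bound also holds for $c_0|0\cdots0\rangle+c_1|1\cdots1\rangle$ with $c_0c_1\ne0$. We give the bit the probabilities $|c_0|^2$ and $|c_1|^2$, and add $\arg(c_0/c_1)+\xi\ln|c_0/c_1|$ to the angles of the first station. In particular, the atom--atom--field GHZ state of \cite{Guerra} is local for $\eta\le1/6$, whatever is measured on the field.

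\section{THE SIX-ATOM EXPERIMENT}

As in the GHZ argument, we start from events which never happen: in the state $|\Psi_6\rangle$ the six stations never all click when $\Phi_6=0$. We compare these settings with those for which $\Phi_6$ has a small value $s$.

Let $Q\subset\mathbb C$ be the square $|\mathrm{Re}\,z|,|\mathrm{Im}\,z|\le1/2$, which has unit area. Fix an integer $J\ge1$ and put $\delta=2^{-J-8}$. For $0\le s\le1/4$, take $z_1,z_2,z_4,z_5,z_6$ independent and uniform in $Q$, and put
\begin{equation}
z_3=s-z_1z_2-z_4-z_5z_6 ,
\end{equation}
so that $|z_3|<2$. Round all real and imaginary parts toward zero to multiples of $\delta$. Let $T(s)$ be the average probability of six clicks at the rounded settings. It is a fixed convex combination of finitely many measurable probabilities, so the stations may choose their settings independently in the experiment. Our Bell expression is
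\begin{equation}
\mathcal S_J=\sum_{j=2}^{J+1}4^j\,[\,T(2^{-j})-4T(0)\,]. \label{SJ}
\end{equation}

Let us first bound it according to local realism. Write $x=(z_1,z_5)$, $y=(z_2,z_6)$ and $x\cdot y=z_1z_2+z_5z_6$. A deterministic assignment, composed with the rounding, has the form $F(x,z_3)G(y,z_4)$. Here $F$ and $G$ are step functions with values in $[0,1]$, which we extend by zero outside the ranges above. For $x\in Q^2$ and $w\in\mathbb C$, define
\begin{equation}
h(x,w)=\int G(y,w-x\cdot y)\,dy\ \ge0 .
\end{equation}
Then $T(s)=\int F(x,s-w)h(x,w)\,dx\,dw$. Shifting $w$ in the integral for $T(0)$, and writing $[t]_+=\max(t,0)$, we get
\begin{equation}
T(s)-4T(0)\le\int[\,h(x,w)-4h(x,w-s)\,]_+\,dx\,dw . \label{shift}
\end{equation}

In Appendix B we prove the following inequality. Let $h\ge0$ be a square integrable function on $\mathbb R^n$ which vanishes outside a set of volume $V$. Suppose that its weak second derivative $h''$ along a unit vector $\mathbf e$ is square integrable. Then, with $\|\cdot\|$ the $L^2$ norm,
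\begin{equation}
\sum_j4^j\int[\,h(X)-4h(X-2^{-j}\mathbf e)\,]_+\,dX\le\frac{32}3\sqrt V\,\|h''\| . \label{key}
\end{equation}

We apply it in the direction of $\mathrm{Re}\,w$. Our $h$ vanishes for $|w|>1+1/\sqrt2$, so $V<9.2$. To bound $h''$ we use the Fourier transform with kernel $e^{-2\pi i\,\mathrm{Re}(\kappa w)}$ in each complex variable. Transforming $h$ in $w$ alone gives $\hat h(x,\kappa)=\hat G(\kappa x,\kappa)$, where $\hat G$ is the full transform of $G$. The substitution $x\to\kappa x$ in $\mathbb C^2$ has Jacobian $|\kappa|^4$. By Plancherel's theorem,
\begin{equation}
\|h''\|^2\le(2\pi)^4\int|\kappa|^4|\hat G(\kappa x,\kappa)|^2\,dx\,d\kappa\le(2\pi)^4\|G\|^2\le(2\pi)^4 .
\end{equation}
Since $\frac{32}3\sqrt{9.2}\,(2\pi)^2<1300$, every local model obeys
\begin{equation}
\mathcal S_J\le1300\qquad\text{for all }J. \label{Bell6}
\end{equation}

Now we compute the quantum prediction. Rounding moves each setting by at most $\sqrt2\,\delta$ and does not increase its modulus. It therefore changes $\Phi_6$ by at most $(4+2\sqrt2)\delta<7\delta$. The denominator in (\ref{p}) lies between $4$ and $4(3/2)^5\cdot5<152$. Every $s=2^{-j}$ in (\ref{SJ}) is at least $128\delta$, so
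\begin{equation}
\frac{T(s)-4T(0)}{s^2}\ge\eta^6\left[\frac1{152}\Big(\frac{121}{128}\Big)^2-\Big(\frac7{128}\Big)^2\right]>\frac{\eta^6}{350}.
\end{equation}
Each of the $J$ terms contributes at least this amount, and we obtain
\begin{equation}
\mathcal S_J>\frac{J\eta^6}{350}. \label{Q6}
\end{equation}
Therefore \emph{for every $\eta>0$ the state $|\Psi_6\rangle$ violates (\ref{Bell6}) when $J\ge5\times10^5\eta^{-6}$, and so $\eta_c(\Psi_6)=0$.}

For such $J$ we have $\mathcal S_J>1428$. An error of at most $\varepsilon$ in each probability changes $\mathcal S_J$ by at most $5\varepsilon\sum_j4^j\le27\cdot4^J\varepsilon$. Hence the violation survives any imperfection of the state, the rotations or the detectors with $\varepsilon\le4^{-J}$.

Notice that the derivation of (\ref{Bell6}) only separated the odd atoms from the even ones. It thus applies to two observers who share a maximally entangled pair of four-level systems and project on the normalized bras with components $(z_1,z_5,z_3,1)$ and $(z_2,z_6,1,z_4)$. Their coincidence probability is $\eta^2|\Phi_6|^2$ divided by a number between $4$ and $152$, so (\ref{Q6}) holds with $\eta^2$ in place of $\eta^6$.

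For fixed shared randomness, a classical protocol which exchanges at most $t$ bits, in either direction, gives a sum of at most $2^t$ products $FG$, one for each conversation. It therefore obeys $\mathcal S_J\le1300\cdot2^t$. At $\eta=1$, simulating the $J$th test then requires more than $\log_2J-19$ bits. This is an explicit sequence of finite tests with unbounded classical cost at fixed dimension, as sought in \cite{GSV}.

\section{THE EIGHT-ATOM EXPERIMENT}

The number of settings above is of order $4^J$, which is exponential in $\eta^{-6}$. With $|\Psi_8\rangle$ a single value of $s$ is enough, and the cost becomes polynomial.

Take $z_1,z_2,z_3,z_5,z_7,z_8$ uniform in $Q$ and $z_4$ uniform in $Q+3/2$, all independent. Thus $1\le|z_4|\le\sqrt{17}/2$. For $0\le s\le1/4$, determine $z_6$ from $\Phi_8=s$, which gives $|z_6|<4$. Define $T(s)$ as before, with a mesh $\delta$ to be chosen.

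Consider an assignment $\prod_kF_k(z_k)$, composed with the rounding and extended by zero outside these ranges. Then $\|F_6\|\le4\sqrt\pi$, and $\|F_k\|\le1$ for $k\ne6$. We define three nonnegative functions on $\mathbb C$:
\begin{itemize}
\item $L_1$ is the density of $z_1z_2+z_3$ with weight $F_1F_2F_3$;
\item $L$ is the density of $(z_1z_2+z_3)z_4+z_5$ with weight $F_1\cdots F_5$;
\item $R$ is the density of $z_6+z_7z_8$ with weight $F_6F_7F_8$.
\end{itemize}
All weights refer to Lebesgue measure, so $T(s)=\int L(w)R(s-w)\,dw$.

The Cauchy--Schwarz inequality and Plancherel's theorem give $\int F_k(z)|\hat F_l(\kappa z)|\,dz\le\|F_k\|\|F_l\|/|\kappa|$. We also have
\begin{equation}
\hat L_1(\kappa)=\hat F_3(\kappa)\!\int\! F_1(z)\hat F_2(\kappa z)\,dz,\qquad
\hat L(\kappa)=\hat F_5(\kappa)\!\int\! F_4(z)\hat L_1(\kappa z)\,dz ,
\end{equation}
and $\hat R$ has the same form as $\hat L_1$. Using $|z_4|\ge1$, we find
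\begin{equation}
|\hat L_1|\le\frac{|\hat F_3|}{|\kappa|},\qquad|\hat L|\le\frac{|\hat F_5|}{|\kappa|^2},\qquad|\hat R|\le\frac{|\hat F_6|}{|\kappa|}.
\end{equation}
The second difference $\Delta_sL(w)=L(w+s)-2L(w)+L(w-s)$ multiplies the transform by $-4\sin^2(\pi s\,\mathrm{Re}\,\kappa)$. The modulus of this factor is at most $4\pi^2s^2|\kappa|^2$ and at most $4\pi s|\kappa|$. Hence
\begin{equation}
\|\Delta_sL\|\le4\pi^2s^2,\qquad\|\Delta_sR\|\le16\pi^{3/2}s .
\end{equation}

Now put $l=L(w)$, $l'=L(w-s)$, $r=R(s-w)$ and $r'=R(-w)$. We use $l\le2l'+[l-2l']_+$, the same bound for $r$, and $[l-2l']_+\le l$. This gives
\begin{equation}
lr\le2l'r+2lr'+[l-2l']_+[r-2r']_+ .
\end{equation}
Since $L,R\ge0$, the last term is at most $|\Delta_sL(w-s)|\,|\Delta_sR(-w)|$. Both $l'r$ and $lr'$ integrate to $T(0)$. Every local model therefore obeys
\begin{equation}
T(s)-4T(0)\le64\pi^{7/2}s^3\le3600\,s^3 . \label{Bell8}
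\end{equation}

For the quantum prediction, fix $s>0$ and use the mesh $\delta=s/1400$ in both terms. The moduli of the eight partial derivatives of $\Phi_8$ have upper bounds which add up to less than $9.7$. Rounding thus changes $\Phi_8$ by less than $14\delta=s/100$. The denominator in (\ref{p}) lies between $5$ and $5(3/2)^6(21/4)\cdot17<5100$, so
\begin{equation}
T(s)-4T(0)\ge\eta^8s^2\Big[\frac{0.99^2}{5100}-\frac45\,10^{-4}\Big]>10^{-4}\eta^8s^2 .
\end{equation}
For $s=10^{-8}\eta^8$ the right side equals $10^4s^3$. Therefore \emph{the state $|\Psi_8\rangle$ violates (\ref{Bell8}) at every $\eta>0$, with $O(\eta^{-16})$ settings per station. The violation survives errors of up to $10^3s^3=10^{-21}\eta^{24}$ in each probability.}

Some power of $1/\eta$ is unavoidable. With $m$ settings per station, a hidden variable which guesses all the settings gives a local model at $\eta=1/m$.

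\section{THE EXPERIMENT WITH A GENERIC STATE}

Let us now take any pure state of six atoms, with polynomial $\Phi$. Put $X=(z_1,z_3,z_5)$ and $Y=(z_2,z_4,z_6)$. Suppose that, at some point where $\Phi=0$, the $4\times4$ determinant
\begin{equation}
\mathcal D=\det\begin{pmatrix}0&\partial_Y\Phi\\ \partial_X\Phi&\partial_X\partial_Y\Phi\end{pmatrix} \label{D}
\end{equation}
is not zero. Then $\partial_X\Phi\ne0$ there, and after relabeling we may assume $\partial\Phi/\partial z_1\ne0$. Choose a smooth function $\chi\ge0$ of compact support, positive at that point, such that neither $\mathcal D$ nor $\partial\Phi/\partial z_1$ vanishes on its support.

We use the standard regularity theorem for generalized Radon transforms \cite{Hormander,PS}. Let $\Phi:\mathbb R^n\times\mathbb R^n\to\mathbb R^d$ be smooth. Suppose that the matrix of derivatives of $\tau\cdot\Phi(X,Y)$, once in $(\tau,X)$ and once in $(\tau,Y)$, is invertible for all $\tau\ne0$ at the zeros of $\Phi$ in the support of $\chi$. Then, with $\delta^{(d)}$ the Dirac distribution, the map
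\begin{equation}
G\ \mapsto\ h(X)=\int\delta^{(d)}(\Phi(X,Y))\,\chi(X,Y)\,G(Y)\,dY
\end{equation}
is bounded from $L^2$ to the Sobolev space $H^{(n-d)/2}$.

In our case $n=6$ and $d=2$, and we may write the pairing as $\mathrm{Re}(\tau\Phi)$ with $\tau$ complex. Since $\Phi$ is holomorphic, the real determinant has modulus $|\tau^2\mathcal D|^2\ne0$. Thus $\|h''\|$ is bounded uniformly over all $G$ with values in $[0,1]$, because only a bounded region of $Y$ matters.

Let $\mathbf e$ be the direction of $\mathrm{Re}\,z_1$, and define
\begin{equation}
T(s)=\int\delta^{(2)}(\Phi(X,Y))\,\chi(X,Y)\,p(X-s\mathbf e,Y)\,dX\,dY .
\end{equation}
For $p=F(X)G(Y)$ this equals $\int F(X-s\mathbf e)h(X)\,dX$. Arguing as in (\ref{shift}) and applying (\ref{key}), we get $\mathcal S_J\le K$. The constant $K$ does not depend on $J$, $F$ or $G$.

On the other hand, $\Phi$ is of first degree in $z_1$, so $\Phi(X-s\mathbf e,Y)=-s\,\partial\Phi/\partial z_1$ wherever $\Phi(X,Y)=0$. Quantum mechanics then gives $T(0)=0$ and $T(s)\ge\gamma\eta^6s^2$ for $s\le1/4$, with a constant $\gamma>0$. We choose $J>K/(\gamma\eta^6)$ and round the settings to a grid. The local bound is unchanged, and by uniform continuity of (\ref{p}) the violation remains if the grid is fine enough. Hence \emph{$\eta_c=0$ whenever $\mathcal D\ne0$ at some zero of $\Phi$.}

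For example, the linear cluster state \cite{BR}, after Hadamard rotations of the even atoms, has
\begin{equation}
\Phi=(1+z_1z_2)(1+z_4z_5z_6)+z_3(z_1+z_2)(z_4+z_5z_6).
\end{equation}
At $z=(0,2,-1/4,0,1,2)$ we find $\Phi=0$ and $\mathcal D=-25/4$, so its critical efficiency vanishes. For the GHZ state $\partial_X\partial_Y\Phi$ has rank at most one and $\mathcal D=0$, in agreement with (\ref{main1}).

For a general state with $c_{001000}\ne0$, evaluate $\mathcal D$ at the zero of $\Phi$ with $z_3=-c_{000000}/c_{001000}$ and all other $z_k=0$. The result is a rational function of the coefficients $c_b$. It equals $-1$ for $\Phi_6$, so it vanishes only on a set of measure zero. If there are more than six atoms, we give the additional stations the single setting $z=0$, require that they click too, and absorb their responses in $F$. The same argument then applies. Therefore \emph{$\eta_c=0$ for almost every pure state of $N\ge6$ qubits.}

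\section{CONCLUSION}

We have determined, within a factor of four, the lowest detector efficiency at which an $N$-atom GHZ state can contradict local realism. A positive threshold turns out to be exceptional among pure states of six or more atoms. The resonant and dispersive interactions used for the cavity GHZ test also prepare states of six and eight atoms which violate explicit finite Bell inequalities at every nonzero efficiency.

These are results of principle. With our constants, which we have not optimized, the required settings and precision are far beyond present experiments, even for eight atoms. We have not found the exact constant in (\ref{main1}), and we do not know whether fewer than six two-level atoms can have $\eta_c=0$.

\appendix

\section{Construction of the sets $W_k$}

We mix strategies of increasing angular frequency, an idea taken from \cite{BG}, and choose the weights so that the sum telescopes. Let $d_n(x)$ be the distance from $x$ to the nearest multiple of $2\pi/2^n$, and put $\ell_n=\pi\mu/2^n$.

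For $n\ge-1$, let $U_n$ be a sum of $N$ independent variables uniform on $[-\ell_n,\ell_n]$. For $n\ge0$, let $V_n$ be an independent sum of $N$ independent variables equal to $\pm\ell_n$ with equal probability. Then $U_n+V_n$ has the distribution of $U_{n-1}$, and $|V_n|\le\pi/2^{n+1}$. The numbers $b_n=\mathbb E\cos U_n=(\sin\ell_n/\ell_n)^N$ are positive and satisfy $b_{n-1}=b_n\,\mathbb E\cos V_n$. For $n\ge0$ define
\begin{equation}
H_n(x)=1-\frac{\cos d_n(x)}{b_{n-1}},\qquad K_n(x)=\mathbb E\,H_n(x+V_n)-H_{n+1}(x).
\end{equation}
Both functions have period $2\pi/2^n$.

Let us show that $K_n\ge0$. Put $P=\pi/2^n$. Since $V_n$ is symmetric, it is enough to prove that, for $0\le v\le P/2$,
\begin{equation}
\tfrac12[\cos d_n(x+v)+\cos d_n(x-v)]\le\cos v\,\cos d_{n+1}(x). \label{cos}
\end{equation}
By parity and periodicity we may take $0\le x\le P$. If $x+v\le P$, the left side is $\cos v\cos x$, and (\ref{cos}) follows from $d_{n+1}(x)\le x\le\pi$ and $\cos v\ge0$. If $x+v>P$, then $x>P/2$ and $d_{n+1}(x)=P-x$. The left side is now
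\[
\tfrac12[\cos(2P-x-v)+\cos(x-v)]=\cos(P-v)\cos(P-x),
\]
and (\ref{cos}) follows from $\cos(P-v)\le\cos v$ and $\cos(P-x)\ge0$.

Next put $\Gamma_n(x)=\mathbb E\,H_n(x+U_{n-1})$. Then $\Gamma_0(x)=1-\cos x$, and $\Gamma_n\to0$ uniformly. Also $\mathbb E\,K_n(x+U_n)=\Gamma_n(x)-\Gamma_{n+1}(x)$. Hence
\begin{equation}
\sum_{n\ge0}\mathbb E\,K_n(x+U_n)=1-\cos x . \label{tel}
\end{equation}

Choose $n\ge0$ and angles $\lambda_1,\dots,\lambda_N$ with the joint law $K_n(\lambda_1+\cdots+\lambda_N)\prod_k(d\lambda_k/2\pi)$. Averaging (\ref{tel}) over $x$ shows that this law is normalized. Let
\begin{equation}
W_k=\{\theta:\ d_n(\theta-\lambda_k)\le\ell_n\},
\end{equation}
which covers a fraction $\mu$ of the circle. Given $n$, any $N-1$ of the $\lambda_k$ are independent and uniform. This proves the first line of (\ref{W}). By the periodicity of $K_n$, the probability that $\theta_k\in W_k$ for all $k$ is
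\begin{equation}
\mu^N\sum_n\mathbb E\,K_n\Big(\sum_k\theta_k+U_n\Big)=\mu^N\Big(1-\cos\sum_k\theta_k\Big).
\end{equation}
Rotating $W_1$ by $\pi$ gives the second line of (\ref{W}) and leaves the first unchanged.

\section{An inequality for nonnegative functions}

We prove (\ref{key}). On almost every line parallel to $\mathbf e$, the function $h$ agrees almost everywhere with a nonnegative $C^1$ function whose derivative is absolutely continuous. On such a line define
\begin{equation}
M(t)=\sup_{\rho>0}\frac1\rho\int_0^\rho|h''(t-u)|\,du .
\end{equation}
Since $h(t-2s)\ge0$, we have
\begin{align}
h(t)-2h(t-s)&\le h(t)-2h(t-s)+h(t-2s)\nonumber\\
&=\int_0^{2s}\min(u,2s-u)\,h''(t-u)\,du\le2s^2M(t).
\end{align}
If $h(t)>4h(t-s)$, the left side exceeds $h(t)/2$, and so $h(t)/s^2\le4M(t)$.

Thus every nonzero term $4^j[h(t)-4h(t-2^{-j})]_+$ is at most $4^jh(t)$, and it occurs only when $4^jh(t)\le4M(t)$. The numbers $4^jh(t)$ form a geometric progression of ratio $4$, so
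\begin{equation}
\sum_j4^j[\,h(t)-4h(t-2^{-j})\,]_+\le\frac{16}3M(t).
\end{equation}
The left side vanishes where $h$ does. By the Cauchy--Schwarz inequality, its integral over all lines is at most $\frac{16}3\sqrt V\,\|M\|$. The one-sided maximal theorem of Hardy and Littlewood \cite{HL}, applied on each line, gives $\|M\|\le2\|h''\|$. This proves (\ref{key}).

\end{document}
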